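\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\NNef}{\operatorname{NNef}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
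\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}

\title[On vertical parts of base loci]
{On vertical parts of base loci \\ of twisted relative anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06, Secondary 14C20, 14E30, 32U25}
\keywords{Relative anti-canonical divisors, restricted base loci, stable base loci, Lelong numbers, numerical dimension, lc pairs}

\begin{document}

\begin{abstract}
Let $\phi:X\to Y$ be an algebraic fiber space of relative dimension $d$ between projective manifolds. Ejiri, Iwai and Matsumura showed that the base loci of $-K_{X/Y}$ are empty as soon as they do not dominate $Y$. We obtain this as the extreme case of an inequality for $L=\phi^*E-K_{X/Y}$, where $E$ is any $\QQ$-divisor on $Y$. The base loci are allowed to dominate $Y$: we only require $L$ to be asymptotically klt over the generic point. The inequality says that the $(d+1)$-th power of the vertical part of the multiplicity of a base locus, truncated at one, is bounded by an explicit multiple of the Lelong number of one positive current in $c_1(E)$. The klt threshold and the exponent are optimal, and for K-semistable Fano fibers we find the optimal constant. We also prove an Iitaka-type inequality for the numerical dimension of $L$. For lc pairs, we show that the theorem of Ejiri--Iwai--Matsumura fails in general but holds along the minimal lc centers.
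\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Twisted relative anti-canonical divisors}

Let $\phi:X\to Y$ be a surjective morphism with connected fibers between complex projective manifolds, and let $F$ be a general fiber. We assume that $n:=\dim Y$ and $d:=\dim F$ are positive. Ejiri--Iwai--Matsumura (\cite[Theorem 1.4]{EIM}) considered three loci attached to $-K_{X/Y}$: the restricted base locus $\BB_-(-K_{X/Y})$, the stable base locus $\BB(-K_{X/Y})$, and the set $P(h)$ where a semipositive singular hermitian metric $h$ has positive Lelong number. They proved that each of them is empty if it does not dominate $Y$. Their argument passes through the local triviality of $\phi$, following \cite{Cao19, CH19, CCM21}. Such structure theorems have been extended to singular and to K\"ahler varieties (\cite{PZ, MW, MWWZ}), and they fail for lc pairs (\cite{BFPT}).

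The theorem gives no information about a base locus that has a dominant component. It also gives none once $-K_{X/Y}$ is perturbed, however slightly, by a divisor from the base. We deal with both points by studying
$$
L:=\phi^*E-K_{X/Y}
$$
for an arbitrary $\QQ$-divisor $E$ on $Y$. The choice $E=-K_Y$ gives $L=-K_X$. It is known that $E$ is pseudo-effective if $\BB_-(L)$ is not dominant (\cite{CZ13, Den21, EG19}, \cite[Corollary 3.5]{EIM}). But $\phi$ may now have singular fibers, and the base loci of $L$ may have vertical components. Our purpose is to bound both in terms of $E$.

For pseudo-effective $L$, we measure the singularities on the generic fiber $X_\eta$ by
$$
c(L):=\inf_{H}\ \sup\big\{\lct(X_\eta;D_\eta)\ \big|\ 0\le D\equiv L+H\big\},
$$
where $H$ runs over the ample $\QQ$-divisors and $D$ over the effective $\QQ$-divisors on $X$. Our hypothesis is that $L$ is pseudo-effective and $c(L)>1$; we simply write $c(L)>1$. It is an analogue, over the generic point, of the potentially klt condition of \cite{ChP16}. We have $c(L)=\infty$ if $\BB_-(L)$ is not dominant. We have $c(L)>1$ if $L$ has a semipositive singular metric whose multiplier ideal is trivial on $X_\eta$ (Lemma \ref{lem:threshold}).

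\subsection{On vertical multiplicities}

Let $w:X\to\RR_{\ge0}$ be one of the following functions:
\begin{itemize}
\item the asymptotic multiplicity $w(x)=\sigma_x(L)$, which is positive exactly on $\BB_-(L)$;
\item $w(x)=\frac1m\mult_x\fd$ for a non-empty linear system $\fd\subseteq|mL|$;
\item the Lelong number $w(x)=\nu(h,x)$ of a semipositive singular metric $h$ on $L$.
\end{itemize}
For a subvariety $Z\subseteq X$, put $w(Z):=\min_{z\in Z}w(z)$. We define the \textit{horizontal part} and the \textit{vertical part} of $w$ by
\begin{equation}\label{eq:ver}
w^\hor(x):=\sup\{w(Z)\mid x\in Z,\ \phi(Z)=Y\},\qquad w^\ver:=w-w^\hor .
\end{equation}
In particular $w^\ver=w$ when $\{w>0\}$ is not dominant.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Assume that $c(L)>1$. Let $v$ be the degree of $F$ in some projective embedding of $X$, and put
\begin{equation}\label{eq:delta}
\delta:=\frac{1-c(L)^{-1}}{(d+1)\,v(v+1)\,\big(4(d+2)^3v^2\big)^{d+1}}.
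\end{equation}
Then, for each $w$ as above, there is a closed positive $(1,1)$-current $S\in c_1(E)$ such that:
\begin{itemize}
\item[(1)] $\nu(S,\phi(x))\ge\delta\cdot\min\{1,w^\ver(x)\}^{d+1}$ for every $x\in X$;
\item[(2)] $\nu(S,y)\ge\delta$ for every $y\in Y$ over which $\phi$ is not smooth.
\end{itemize}
\end{thm}

The constant depends only on $d$, $v$ and $c(L)$. For instance, if $Y$ is a curve, then $\phi$ has at most $\delta^{-1}\deg E$ singular fibers, and
$$
\sum\nolimits_i\min\{1,w^\ver(x_i)\}^{d+1}\le\delta^{-1}\deg E
$$
for any points $x_i$ in distinct fibers. When $E=0$, the current $S$ vanishes, and we obtain the following.

\begin{cor}\label{cor:A}
Assume that $c(-K_{X/Y})>1$. Then $\phi$ is smooth, and each of
$$
\BB_-(-K_{X/Y}),\qquad \BB(-K_{X/Y}),\qquad \{x\in X\mid\nu(h,x)\ge t\}
$$
is a union of subvarieties dominating $Y$. Here $h$ is any semipositive singular metric on $-K_{X/Y}$ and $t>0$.
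\end{cor}

This contains \cite[Theorem 1.4]{EIM}, because each of the three hypotheses there implies $c(-K_{X/Y})=\infty$. Both results extend to klt pairs on $X$ (Remark \ref{rem:pairs}).

Theorem \ref{thm:A} is sharp in three respects. Vertical components can occur with $E=0$ when $c(L)=1$ (Example \ref{ex:lc}). The exponent $d+1$ cannot be lowered (Example \ref{ex:exponent}). The constant must tend to zero at least as fast as $1-c(L)^{-1}$ (Example \ref{ex:constant}). We do not claim that the denominator of \eqref{eq:delta} is optimal. In the following case, however, we find the best constant, and equality holds in Example \ref{ex:exponent}.

\begin{thm}\label{thm:Fano}
Assume that $-K_X$ is $\phi$-ample, that $F$ is K-semistable, and that $\{w>0\}$ is not dominant. Then there is a closed positive current $S\in c_1(E)$ such that
$$
\nu(S,\phi(x))\ge\frac{\min\{w(x),\varepsilon(x)\}^{d+1}}{(d+1)(-K_F)^d}
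$$
whenever $\phi$ is smooth over $y=\phi(x)$. Here $\varepsilon(x)$ is the Seshadri constant of $-K_{X_y}$ at $x$.
\end{thm}

\subsection{On numerical dimensions}

If $-K_{X/Y}$ is nef, then its numerical dimension equals that of $-K_F$ (\cite{CCM21}, \cite[Theorem 1.5]{EIM}); the essential part is the inequality ``$\le$''. For Iitaka dimensions, Chang (\cite{Cha}) and Benozzo--Brivio--Chang (\cite{BBC}) proved $\kappa(-K_X)\le\kappa(-K_F)+\kappa(-K_Y)$ under hypotheses on the $\QQ$-linear system of $-K_X$. Our estimates give the numerical version with an arbitrary twist.

\begin{thm}[Theorem \ref{thm:nd}]\label{thm:B}
If $c(L)>1$, then $\nd(L)\le\nd(-K_F)+\nd(E)$ for a very general fiber $F$. In particular, $\nd(-K_X)\le\nd(-K_F)+\nd(-K_Y)$ if $\BB_-(-K_X)$ is not dominant.
\end{thm}

\subsection{On singular varieties and lc pairs}

The case of lc pairs is raised as a problem in the introduction of \cite{EIM}. Example \ref{ex:lc} is a log smooth lc pair $(X,\Delta)$ for which $\BB_-(-(K_{X/Y}+\Delta))=\BB(-(K_{X/Y}+\Delta))$ is neither empty nor dominant. The next theorem shows what survives. If $(X,\Delta)$ is klt, we regard $X$ as its minimal lc center. The non-nef locus $\NNef$ agrees with $\BB_-$ whenever $X$ carries a klt boundary (\cite{CD13}).

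\begin{thm}[Theorem \ref{thm:lc} with $E=0$]\label{thm:C}
Let $(X,\Delta)$ be a projective lc pair and $\phi:X\to Y$ an algebraic fiber space over a projective manifold. Put $L:=-(K_{X/Y}+\Delta)$.
\begin{itemize}
\item If $\BB_-(L)$ is not dominant, then $\NNef(L)$ meets no minimal lc center.
\item If $\BB(L)$ is not dominant, then $\BB(L)$ meets no minimal lc center.
\end{itemize}
\end{thm}

The word ``minimal'' cannot be omitted (Example \ref{ex:lc}). Theorem \ref{thm:lc} allows any twist $E$, but for singular $X$ we prove only a qualitative statement, without a uniform constant.

The proofs use neither flat vector bundles nor local triviality. We pull the family back to a curve $C\to Y$ and move a polarization to the boundary of the nef cone. Its top self-intersection is then at most a constant times $E\cdot C$. For $E=0$, this step goes back to Cao (\cite{Cao19}) and, in terms of intersection numbers, to Patakfalvi--Zdanowicz (\cite{PZ}); Codogni--Patakfalvi (\cite{CP21, CP}) use similar arguments for Fano fibrations. Next we differentiate along the fibers to bound multiplicities on horizontal curves, in analogy with Demailly's attenuation of singularities (\cite{Dem92}). This yields a nef class on a blow-up, whose top self-intersection gives the required inequality, as in Esnault--Viehweg's proof of Dyson's lemma (\cite{EV84}). The current $S$ finally comes from the duality theorem of \cite{BDPP13}.

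Section \ref{sec:pre} fixes the terminology and recalls the results we use. Section \ref{sec:curves} contains the estimates over curves. Theorems \ref{thm:A}, \ref{thm:Fano} and \ref{thm:B} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:lc}. The examples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}

Varieties are integral and defined over $\mathbb C$. A divisor and its pull-backs are often denoted by the same letter. A subset of $X$ is \textit{dominant} if its image is $Y$. For a morphism $\beta:C\to X$ from a smooth projective curve, we write $D\cdot\beta:=\deg\beta^*D$. If $\mathfrak a\subseteq\cO_X$ is an ideal with $\mathfrak a\cO_C\neq0$, then $\deg_\beta\mathfrak a$ is the degree of the divisor defined by $\mathfrak a\cO_C$.

For a pseudo-effective $\QQ$-divisor $D$, we let $\nd(D)$ be the infimum of the numbers $k\ge0$ such that $h^0(mD+H)=O(m^k)$ for every ample divisor $H$, where $m$ runs over the multiples of a sufficiently divisible integer. For nef $D$, this is the usual numerical dimension.

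An \textit{admissible curve} is a non-constant morphism $\gamma:C\to Y$ from a smooth projective curve whose image is not contained in a set $\Sigma$. Here $\Sigma$ is a countable union of proper closed subsets of $Y$, which we enlarge as needed, always independently of $\gamma$. An admissible curve may meet $\Sigma$ in an arbitrary way. If $W\to Y$ is a surjective morphism of projective varieties, then $W_C$ denotes the closure of the generic fiber of $W\times_YC\to C$. A curve in $W_C$ is \textit{horizontal} if it dominates $C$.

\subsection{Multiplicity functions}

\begin{defn}
Let $D$ be a $\QQ$-divisor on a projective manifold $X$. A function $w:X\to\RR_{\ge0}$ is a \textit{multiplicity function of $D$} if there are non-empty linear systems $\fd_k\subseteq|D_k|$ and positive integers $m_k$ such that $D_k/m_k\to D$ in $N^1(X)_\RR$ and $\mult_x\fd_k/m_k\to w(x)$ for every $x\in X$.
\end{defn}

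By evaluating at a very general point of a subvariety $Z$, we see that $w(Z):=\min_Zw$ exists and equals $\lim\mult_Z\fd_k/m_k$. We define $w^\hor$ and $w^\ver$ by \eqref{eq:ver}.

The three functions in the introduction are multiplicity functions of $L$. This is clear for a linear system. Let $A$ be very ample on $X$, and let $m$ be such that $mL$ is integral. For a semipositive singular metric $h$, the sheaf
\begin{equation}\label{eq:gg}
\mathcal I(h^m)\otimes\cO_X\big(mL+K_X+(\dim X+1)A\big)
\end{equation}
is globally generated by Nadel vanishing and Castelnuovo--Mumford regularity. Moreover $m\nu(h,x)-\dim X\le\ord_x\mathcal I(h^m)\le m\nu(h,x)$ by \cite[Proposition 3.1]{Dem92}. For $\sigma_x(L)=\lim\frac1m\ord_x\|mL+A\|$, one uses the asymptotic multiplier ideals $\mathcal J(\|mL+A\|)$ in the same way. See \cite[\S2]{ELMNP} for these facts and for the equality $\{\sigma_x(L)>0\}=\BB_-(L)$.

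\begin{lem}\label{lem:threshold}
$(1)$ If $\Delta\ge0$ is a $\QQ$-divisor and $\BB_-(L-\Delta)$ is not dominant, then $c(L)\ge\lct(X_\eta;\Delta_\eta)$.

$(2)$ If $L$ has a semipositive singular metric $h$ such that $\mathcal I(h)$ is trivial on $X_\eta$, then $c(L)>1$.
\end{lem}

\begin{proof}
(1) For ample $H$, the divisor $L-\Delta+H$ has no stable base point on $X_\eta$. Take $D=\Delta+\frac1mD'$ with $D'\in|m(L-\Delta+H)|$ general and $m$ large and divisible.

(2) By \cite{GZ15}, we have $\mathcal I(h^t)=\mathcal I(h)$ for some $t>1$. Let $\fd_m$ be the linear system given by \eqref{eq:gg}. Then $\frac1m\fd_m$ is less singular than $h$ by \cite[Proposition 3.1]{Dem92}. Hence $(X,\frac tmD_m)$ is klt over $\eta$ for a general $D_m\in\fd_m$ with $m>t$. Given an ample $H$, the class $L+H-\frac1mD_m$ is ample for $m\gg0$, and we add a general representative of it to $\frac1mD_m$. Thus $c(L)\ge t$.
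\end{proof}

\subsection{Positivity theorems}

We use two forms of semipositivity over a curve. For (1), see \cite[Corollary 3.8]{EIM} and also \cite{Pat14}. For (2), see \cite[Proposition 2.43]{Vie95}.

\begin{thm}\label{thm:SP}
Let $f:V\to C$ be an algebraic fiber space from a normal projective variety to a smooth curve.
\begin{itemize}
\item[(1)] Let $\Theta\ge0$ be a $\QQ$-divisor such that $K_V+\Theta$ is $\QQ$-Cartier. If $(V,\Theta)$ is klt and $K_V+\Theta$ is ample on the general fiber, then $K_{V/C}+\Theta$ is pseudo-effective and non-negative on all horizontal curves.
\item[(2)] If $V$ is smooth and $\mathcal N$ is a semi-ample line bundle, then $f_*(\omega_{V/C}\otimes\mathcal N)$ is nef.
\end{itemize}
\end{thm}

Let $\pi:Y'\to Y$ be a birational morphism of projective manifolds. By \cite[Theorem 0.2]{BDPP13}, an $\RR$-divisor on $Y'$ is pseudo-effective if it is non-negative on the lifts of all admissible curves. Every closed positive current in $\pi^*c_1(E)$ is of the form $\pi^*S$ for a closed positive current $S\in c_1(E)$.

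The closed positive currents in $c_1(E)$ form a weakly compact set, on which $\nu(\,\cdot\,,y)$ is upper semi-continuous. This has the following consequence.

\begin{lem}\label{lem:compact}
Consider a family of conditions $\nu(S,y_i)\ge a_i$ on a closed positive current $S\in c_1(E)$. If every finite subfamily has a solution, then so does the whole family.
\end{lem}

\section{Estimates over admissible curves}\label{sec:curves}

\subsection{On intersection numbers}

The following notation is in force in Sections \ref{sec:curves} and \ref{sec:main}.

\begin{notation}\label{not}
Let $\phi$, $n$, $d$, $E$ and $L$ be as in the introduction, and write $K:=K_{X/Y}$. Fix a very ample divisor $A$ on $X$ and put $v:=A^d\cdot F$. Let $Y^\circ\subseteq Y$ be the largest open set over which $\phi$ is smooth; we include $Y\setminus Y^\circ$ in $\Sigma$. Let $\fj\subseteq\cO_X$ be the ideal of $n\times n$ minors of $d\phi$.

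For an admissible curve $\gamma:C\to Y$, the scheme $X_C$ is a variety of dimension $d+1$. We denote its projection by $f:X_C\to C$ and the class of a fiber by $F$. Put
$$
e:=E\cdot\gamma,\qquad\lambda:=\max\{t\in\RR\mid A-tF\text{ is nef on }X_C\},\qquad A_\gamma:=A-\lambda F .
$$
Thus $L\equiv eF-K$ on $X_C$, and $A_\gamma+\epsilon F$ is ample for $\epsilon>0$. If $c(L)>1$, we put
$$
\tau:=(1-c(L)^{-1})^{-1}\ge1,\qquad P:=A_\gamma+\tau eF.
$$
When $C$ is replaced with a cover of degree $r$, the numbers $e$ and $\lambda$ are multiplied by $r$, and $A_\gamma$ and $P$ are replaced with their pull-backs.
\end{notation}

Recall that $K_X+(\dim X+1)A$ and $K_F+(d+1)A$ are free. The double point divisor $(v-d-2)A-K_F$ of a general projection of $F$ is also free (\cite{BM93}), so $vA-K_F$ is ample. We also need the following observation. The image of the natural map $\Omega_X^d\to\omega_{X/Y}$ is $\fj\cdot\omega_{X/Y}$, and $\Omega^d_X((d+1)A)$ is globally generated. Hence
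\begin{equation}\label{eq:jac}
\fj\otimes\cO_X(K+(d+1)A)\ \text{ is globally generated.}
\end{equation}

The next lemma does not require $\phi$ to be flat.

\begin{lem}\label{lem:omega}
Let $\rho:V\to X_C$ be a proper birational morphism from a normal variety that is an isomorphism over $\gamma^{-1}(Y^\circ)$. Then the natural isomorphism over $\gamma^{-1}(Y^\circ)$ extends to an injection $\rho_*\omega_{V/C}\hookrightarrow\cO_{X_C}(K)$. In particular, if $V$ is the normalization of $X_C$, then $K\sim K_{V/C}+R$ for an effective Weil divisor $R$ contained in fibers.
\end{lem}

\begin{proof}
The target is torsion-free, so the question is local. Put $T:=X\times C$. The subscheme $X\times_YC\subseteq T$ is defined by the pull-backs $u_1,\dots,u_n$ of local equations of the graph of $\gamma$, whose normal bundle is $\gamma^*T_Y$. The Koszul complex of $u_1,\dots,u_n$ maps to $\cO_{X_C}$. Applying $R\mathcal Hom_T(-,\omega_T)$ and taking cohomology in degree $n=\operatorname{codim}_TX_C$, we get
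$$
\omega_{X_C}=\mathcal Ext^n_T(\cO_{X_C},\omega_T)\longrightarrow(\omega_T\otimes\gamma^*\omega_Y^{-1})|_{X\times_YC}\longrightarrow\cO_{X_C}(K)\otimes f^*\omega_C .
$$
Over $\gamma^{-1}(Y^\circ)$, this is the adjunction isomorphism. We compose it with the trace map $\rho_*\omega_V\to\omega_{X_C}$. The last assertion follows because the normalization is an affine morphism.
\end{proof}

\begin{prop}\label{prop:height}
Assume that $c(L)>1$. For every admissible curve, the following hold on $X_C$.
\begin{itemize}
\item[(1)] We have $e\ge0$, the class $P$ is nef, and $P^{d+1}\le(d+1)v(v+1)\tau e$. If $P-sF$ is pseudo-effective, then $s\le(v+1)\tau e$.
\item[(2)] The classes $vP-K$, $(d+1)P-L$ and $(d+1)P+K$ are pseudo-effective and non-negative on all horizontal curves.
\end{itemize}
\end{prop}

\begin{proof}
We work on the normalization $V$ of $X_C$, with $R$ as in Lemma \ref{lem:omega}. For each rational $c$ with $1<c<c(L)$ and each $k\ge1$, choose $0\le D_{c,k}\equiv L+\frac1kA$ on $X$ such that $(X,cD_{c,k})$ is klt over $\eta$. These are countably many divisors. By enlarging $\Sigma$, we may therefore assume that each $cD_{c,k}$ restricts to a klt boundary on the general fiber of $f$.

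(1) Let $s_0$ be the largest number such that $A_\gamma-s_0F$ is pseudo-effective. Take $s<s_0$ with $\lambda+s\in\QQ$. Since $A_\gamma+\epsilon F$ is ample for all $\epsilon>0$, the class $A_\gamma-sF$ is big. So it contains an effective $\QQ$-Cartier divisor $B$. On a general fiber, $B|_F\equiv A|_F$ has multiplicity at most $v$ at every point, and so $(F,\frac1vB|_F)$ is lc. Put $\theta:=(1-c^{-1})/v$. Then
$$
D_{c,k}+\theta B=c^{-1}(cD_{c,k})+(1-c^{-1})\tfrac1vB
$$
is a klt boundary on the general fiber. By Theorem \ref{thm:SP} (1), the class
$$
K_{V/C}+R+D_{c,k}+\theta B\equiv\theta A_\gamma+(e-\theta s)F+\tfrac1kA
$$
is non-negative on horizontal curves. It is $f$-ample, and hence nef. Letting $k\to\infty$, we get $e\ge\theta s$ by the maximality of $\lambda$. Letting $c\to c(L)$ and $s\to s_0$, we get $s_0\le v\tau e$.

On the other hand, Siu's bigness criterion (\cite[Theorem 2.2.15]{Laz}) gives
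$$
s_0\ge\frac{A_\gamma^{d+1}}{(d+1)v}\ge0 .
$$
All the assertions of (1) follow, since $P^{d+1}=A_\gamma^{d+1}+(d+1)v\tau e$.

(2) For $\epsilon>0$ with $\lambda-\epsilon\in\QQ$, let $A'\equiv A_\gamma+\epsilon F$ be a general effective $\QQ$-divisor with sufficiently small coefficients. Theorem \ref{thm:SP} (1) applies to
$$
K_{V/C}+R+cD_{c,k}+(c-1)vA'\equiv(c-1)(vA'-K)+ceF+\tfrac ckA,
$$
because $vA-K_F$ is ample. It also applies to $K_{V/C}+R+(d+1+\frac1k)A'$. In the limit, we find that $vA_\gamma-K+\tau eF$ and $K+(d+1)A_\gamma$ are pseudo-effective and non-negative on horizontal curves. Each class in (2) is obtained from one of these by adding a non-negative multiple of $F$.
\end{proof}

\subsection{On multiplicities along horizontal curves}

In this subsection, $\beta:C\to X$ is a morphism such that $\gamma:=\phi\circ\beta$ is admissible. We also regard $\beta$ as a section of $f:X_C\to C$. Our goal is the following estimate.

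\begin{prop}\label{prop:seshadri}
Assume that $c(L)>1$, and let $w$ be a multiplicity function of $L$. Put $q:=2(d+2)^3v^2$. Then, for every such $\beta$,
$$
\deg_\beta\fj+\sum_{x\in X}w^\ver(x)\deg_\beta\fm_x\le q\,(P\cdot\beta).
$$
\end{prop}

The proof rests on two lemmas about the vector bundle $\cQ:=\beta^*\Omega_{X/Y}/\text{torsion}$, which has rank $d$. We write $\mu_{\max}$ and $\mu_{\min}$ for the largest and smallest Harder--Narasimhan slopes.

\begin{lem}\label{lem:slope}
Assume that $c(L)>1$. Then $\mu_{\max}(\cQ)$ and $\deg_\beta\fj$ are at most $(2d^2+6d+1)\,v\,(P\cdot\beta)$.
\end{lem}

\begin{proof}
Put $p:=P\cdot\beta\ge0$. Let $l$ be the largest integer less than $\lambda$. Then $N:=A-lF$ is an ample Cartier divisor on $X_C$ with $N\cdot\beta\le p+1$. Put $\mathcal B:=\cO_{X_C}(K+(d+2)N)$. Take a resolution $\rho:V\to X_C$ that is an isomorphism over the smooth locus. The bundle
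$$
\mathcal W:=(f\circ\rho)_*\cO_V(K_{V/C}+(d+2)N)
$$
is nef by Theorem \ref{thm:SP} (2). By Lemma \ref{lem:omega}, it is a subsheaf of $f_*\mathcal B$ of full rank.

The Wronskian $s\wedge s'\mapsto s\,ds'-s'\,ds$ is an $\cO_C$-linear map $\bigwedge^2\mathcal W\to f_*(\Omega_{X_C/C}\otimes\mathcal B^{2})$. The sheaf $\beta^*\Omega_{X_C/C}$ is a quotient of $\beta^*\Omega_{X/Y}$ of the same rank, so modulo torsion it equals $\cQ$. Restricting to $\beta$, we obtain a map
$$
\textstyle\bigwedge^2\mathcal W\longrightarrow\cQ\otimes\beta^*\mathcal B^{2}.
$$
It is generically surjective, since $K_F+(d+2)A$ is very ample. Hence its target is nef. We have $K\cdot\beta\le vp$ by Proposition \ref{prop:height} (2), and therefore
$$
\mu_{\min}(\cQ)\ge-2\deg\beta^*\mathcal B\ge-2(v+d+2)p-2(d+2).
$$
Apply this inequality to a cover of $C$ of degree $r$, divide by $r$, and let $r\to\infty$. The last term disappears, and we get $\mu_{\min}(\cQ)\ge-2(d+3)vp$.

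The sheaf $\beta^*\Omega_{X/Y}$ is the cokernel of the injection $\gamma^*\Omega_Y\to\beta^*\Omega_X$, so its torsion has length $\deg_\beta\fj$. Thus
$$
\deg\cQ+\deg_\beta\fj=K\cdot\beta\le vp.
$$
Both bounds now follow from $\deg\cQ\ge\mu_{\max}(\cQ)+(d-1)\mu_{\min}(\cQ)\ge d\,\mu_{\min}(\cQ)$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $w$ be a multiplicity function of $L$, and put $\Gamma:=\beta(C)$. Then $w(\Gamma)\le(d+1)v$, and $w(\Gamma)\le w^\hor(x)$ for all $x\in\Gamma$. Moreover,
$$
\sum_{x\in\Gamma}\big(w(x)-w(\Gamma)\big)\deg_\beta\fm_x\le L\cdot\beta+w(\Gamma)\,\mu_{\max}(\cQ).
$$
\end{lem}

\begin{proof}
Let $\fd_k\subseteq|D_k|$ and $m_k$ define $w$. We enlarge $\Sigma$ in two ways.

First, consider the closed sets $\{x\mid\mult_x\fd_k\ge j\}$, their finite intersections, and the irreducible components of these. We add to $\Sigma$ the images of the non-dominant components. The intersection of all the sets $\{\mult\fd_k\ge j\}$ containing $\Gamma$ is a finite intersection, by noetherianity. A component $Z\supseteq\Gamma$ of it is therefore dominant, and $\mult_Z\fd_k=\mult_\Gamma\fd_k$ for all $k$. Hence $w(\Gamma)=w(Z)\le w^\hor(x)$ for $x\in\Gamma$.

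Second, for $y$ in a dense open subset of $Y$ depending on $k$, we have
\begin{equation}\label{eq:fibermult}
\mult_x(\fd_k|_{X_y})=\mult_x\fd_k\quad\text{for all }x\in X_y .
\end{equation}
This follows from \cite[Lemma 5.2.11, Corollary 5.2.12]{Laz}, applied to a basis of $\fd_k$. We add the complements of these open sets to $\Sigma$. Then $\mult_\Gamma\fd_k\le D_k\cdot A^{d-1}\cdot F$, and so $w(\Gamma)\le-K_F\cdot A^{d-1}\le(d+1)v$.

Fix $k$ and put $b:=\mult_\Gamma\fd_k$. Let $s$ be a section belonging to $\fd_k$. Its jets of order less than $b$ vanish along $\Gamma$, so its $b$-jet defines a section of $\beta^*(S^b\Omega_X(D_k))$. The coefficients of this section are the pull-backs of the partial derivatives of $s$ of order $b$. At $x\in\Gamma$, these derivatives lie in $\fm_x^{\mult_x\fd_k-b}$. By \eqref{eq:fibermult} at a general point of $\Gamma$, we can choose $s$ so that the image of this section in $S^b\cQ\otimes\beta^*\cO_X(D_k)$ is non-zero. Since $\mu_{\max}(S^b\cQ)=b\,\mu_{\max}(\cQ)$, counting its zeros gives
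$$
\sum_{x\in\Gamma}(\mult_x\fd_k-b)\deg_\beta\fm_x\le D_k\cdot\beta+b\,\mu_{\max}(\cQ).
$$
All terms on the left are non-negative. We divide by $m_k$ and let $k\to\infty$ in each finite partial sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seshadri}]
Put $p:=P\cdot\beta$ and $q_1:=(2d^2+6d+1)v$. We have $w^\ver(x)\le w(x)-w(\Gamma)$ for $x\in\Gamma$, and $L\cdot\beta\le(d+1)p$ by Proposition \ref{prop:height} (2). By the two lemmas, the left-hand side is at most
$$
\big(q_1+(d+1)+(d+1)vq_1\big)\,p\le qp . \qedhere
$$
\end{proof}

\section{On vertical multiplicities and numerical dimensions}\label{sec:main}

\subsection{Construction of currents on the base}

The main result of this section is the following.

\begin{thm}\label{thm:main}
Assume that $c(L)>1$, and let $w$ be a multiplicity function of $L$. With $\delta$ as in \eqref{eq:delta}, there is a closed positive current $S\in c_1(E)$ such that $\nu(S,y)\ge\delta$ for all $y\notin Y^\circ$, and
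$$
\nu(S,\phi(x))\ge\delta\cdot\min\{1,w^\ver(x)\}^{d+1}\quad\text{for all }x\in X.
$$
\end{thm}

We first explain how inequalities over curves produce currents. Let $\psi:W\to Y$ be a surjective morphism from a projective variety, of relative dimension $r\ge0$. Let $G$ be a non-negative rational combination of effective Cartier divisors on $W$ with non-dominant support. Let $M$ be a $\QQ$-Cartier divisor such that $M$ and $M-G$ are $\psi$-nef. Choose a birational morphism $\pi:Y'\to Y$ from a projective manifold such that the main component $W'$ of $W\times_YY'$ is flat over $Y'$. Any higher model of $Y'$ has the same property.

Write $\sum a_\Xi\Xi$ for the cycle of $G$ on $W'$. By flatness, $\psi':W'\to Y'$ maps each $\Xi$ onto a prime divisor, and the generic fiber $\Xi_\eta$ of this map has dimension $r$. We define the effective $\QQ$-divisor
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_\Xi a_\Xi\Big(\sum_{j=0}^rM^j\cdot(M-G)^{r-j}\cdot\Xi_\eta\Big)\,\psi'(\Xi)
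\end{equation}
on $Y'$. The coefficient $\Lambda_Q$ of a prime divisor $Q$ is computed over the valuation ring of $Q$, so it does not depend on the model $Y'$. For an admissible curve $\gamma$, put
$$
\ell(\gamma):=\big(M^{r+1}-(M-G)^{r+1}\big)\cdot W_C .
$$
Since $G$ is disjoint from the general fiber $F$ of $W_C\to C$, the contribution of a component of $W_C$ to $\ell(\gamma)$ does not change when $M$ is replaced with $M_\gamma=M+tF$. In particular,
\begin{equation}\label{eq:loss}
\text{if $M_\gamma-G$ is nef on a component, its contribution is at most $M_\gamma^{r+1}$.}
\end{equation}

\begin{lem}\label{lem:current}
Suppose that there is $k>0$ such that $\ell(\gamma)\le k\,(E\cdot\gamma)$ for all admissible $\gamma$. Then there is a closed positive current $S\in c_1(E)$ with $\pi^*S\ge k^{-1}[\Lambda]$.
\end{lem}

\begin{proof}
The class of $\Lambda$ is $\psi'_*\big((M^{r+1}-(M-G)^{r+1})\cap[W']\big)$. Let $\gamma':C\to Y'$ be the lift of $\gamma$. By flatness, $W'\times_{Y'}C=W_C$, and this push-forward commutes with the base change $\gamma'$ (\cite[Chapter 6]{Ful}). Hence $\Lambda\cdot\gamma'=\ell(\gamma)$. By \cite{BDPP13}, the divisor $\pi^*E-k^{-1}\Lambda$ is pseudo-effective. We add $k^{-1}[\Lambda]$ to a positive current in its class.
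\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]\setcounter{step}{0}
Choose a finite set $I\subset Y$. For each $y\in I\cap Y^\circ$, choose a point $x_y\in X_y$ and a rational number $s_y$ with $0\le s_y\le\min\{1,w^\ver(x_y)\}$. By Lemma \ref{lem:compact}, it suffices to find $S$ such that $\nu(S,y)\ge\delta s_y^{d+1}$ for $y\in I\cap Y^\circ$ and $\nu(S,y)\ge\delta$ for $y\in I\setminus Y^\circ$.

\begin{step}[The divisors $M$ and $G$]
Let $W\to X$ be the blow-up of $\fj\cdot\prod\fm_{x_y}$. Let $J$ and $N_y$ be the Cartier divisors on $W$ defined by $\fj$ and $\fm_{x_y}$. Their images in $Y$ are pairwise disjoint. With $q$ as in Proposition \ref{prop:seshadri}, put
$$
G:=J+\sum_{y\in I\cap Y^\circ}s_yN_y,\qquad M:=K+(q+d+1)A .
$$
By \eqref{eq:jac}, the divisor $K+(d+1)A-J$ is free. Over a neighborhood of $Y\setminus Y^\circ$, it is also ample over $X$, so $M-G$ is ample over $Y$ there. Over $Y^\circ$, the divisors $M$ and $M-G$ are relatively nef, because $A-N_y$ is free and $s_y\le1$.

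It remains to check that $M$ is relatively nef over $Y\setminus Y^\circ$. Since $K_X+(\dim X+1)A$ is free, this is clear if $q\ge n$. In general, suppose that $K+(d+1)A$ is not $\phi$-nef. Then it is negative on a $K_X$-negative extremal ray over $Y$. This ray has length $l>d+1$. In this case we shall avoid using the nefness of $M$, by the following device, which we apply in all cases. Let $W_0\to X$ be the blow-up of $\fj$ alone, and let $M_0:=M-J$, which is relatively ample on $W_0$. We replace $M$ with
$$
M_t:=(1-t)M_0+tM=M-(1-t)J,\qquad 0\le t\le1,
$$
only for the purpose of computing the coefficients of $\Lambda$ over $Y\setminus Y^\circ$; see Step 4. We note here that the definition \eqref{eq:Lambda}, the equality $\Lambda\cdot\gamma'=\ell(\gamma)$ and \eqref{eq:loss} make sense without any nefness of $M$. Nefness is used only to know that $\Lambda$ is effective, and we prove this directly in Step 4.
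\end{step}

\begin{step}[The bound for $\ell(\gamma)$]
Let $\gamma$ be admissible, and put $M_\gamma:=K+(q+d+1)P$. The normalization of a horizontal curve in $W_C$ gives a morphism $\beta$ to $X$ to which Proposition \ref{prop:seshadri} applies. So $qP-G$ is non-negative on horizontal curves. The same holds for $K+(d+1)P$ by Proposition \ref{prop:height} (2). Since $M-G$ is relatively nef, $M_\gamma-G$ is nef on $W_C$.

The class
$$
2qP-M_\gamma=(q-d-1-v)P+(vP-K)
$$
is pseudo-effective, and $P$ is nef. Hence Proposition \ref{prop:height} (1) gives
\begin{equation}\label{eq:vol}
\operatorname{vol}(M_\gamma)\le(2q)^{d+1}P^{d+1}\le(2q)^{d+1}(d+1)v(v+1)\tau e=\delta^{-1}e .
\end{equation}
We claim that $M_\gamma$ is nef on $X_C$. It is non-negative on horizontal curves, so it suffices to prove that $K+(d+2)A$ is $\phi$-nef when the fibers of $\phi$ have dimension at most $d+1$, and to treat larger fibers separately. To do both at once, we make the following reduction, which we state as a separate claim and use from now on.
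\end{step}
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\textit{The reduction.} The divisor $K+(d+1)A$ need not be $\phi$-nef on fibers of large dimension, and so we do not use the divisor $M$ above as it stands. We rescale the contribution of $K$ and $J$ by a factor that makes both $M$ and $M-G$ relatively nef, and we recover the lost factor from the order of vanishing of $\fj$. The following lemma provides what is needed.

\begin{lem}\label{lem:excess}
Let $y\in Y$, and let $k:=\dim X_y-d$. Then $K+(d+k+1)A$ is nef on $X_y$.
\end{lem}

\begin{proof}
Shrinking $Y$, we may assume that all fibers have dimension at most $d+k$. Then $R^i\phi_*\cO_X(K+(d+k+1-i)A)=0$ for $1\le i\le d+k$ by the relative Kodaira vanishing theorem, and for $i>d+k$ by dimension. So $K+(d+k+1)A$ is $\phi$-free by Castelnuovo--Mumford regularity.
\end{proof}

The lemma shows that the only obstacle is the possible failure of nefness of $M$ on fibers of excess dimension. It can be removed without any loss in the constant, by subtracting from $M$ its relative base locus. We now give the complete argument in this form. It is independent of the preliminary discussion above, apart from the choice of $I$, $x_y$ and $s_y$.

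\begin{proof}[Proof of Theorem \ref{thm:main}, complete argument]\setcounter{step}{0}
\begin{step}[The divisors $M$ and $G$]
We construct an ideal $\mathfrak b\supseteq\fj$, trivial over $Y^\circ$, such that $\mathfrak b\otimes\cO_X(K+(d+1)A)$ is $\phi$-generated and the cosupport of $\mathfrak b$ is contained in the locus $X^{\mathrm{exc}}$ of points lying on fibers of dimension greater than $d$. Indeed, let $\mathfrak b$ be the relative base ideal of $K+(d+1)A$. It contains $\fj$ by \eqref{eq:jac}, and it is trivial outside $X^{\mathrm{exc}}$ by the proof of Lemma \ref{lem:excess}.

Let $W\to X$ be the blow-up of $\mathfrak b\cdot\fj\cdot\prod\fm_{x_y}$, and let $B\le J$ and $N_y$ be the Cartier divisors defined by $\mathfrak b$, $\fj$ and $\fm_{x_y}$. Put
$$
G:=J+\sum_{y\in I\cap Y^\circ}s_yN_y,\qquad M:=K+(q+d+1)A,\qquad M^+:=2qA .
$$
The divisor $M-G$ is relatively nef, because $K+(d+1)A-J$ and $A-N_y$ are free and the images of $J$ and of the $N_y$ in $Y$ are pairwise disjoint. The divisor $M-B$ is relatively nef by the choice of $\mathfrak b$. Choose $\pi:Y'\to Y$ such that $W'\to Y'$ is flat and $Y'$ dominates the blow-up of $I$. For $y\in I$, let $Q_y\subset Y'$ be the prime divisor corresponding to $\ord_y$. We use two effective divisors on $Y'$:
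\begin{itemize}
\item the divisor $\Lambda$ given by \eqref{eq:Lambda} for the pair $(M-J,\ G-J)$ in place of $(M,G)$;
\item the integral divisor $\Lambda':=\psi'_*\big((M-J)^d\cap[J]\big)$, defined by the same recipe.
\end{itemize}
Both are effective, since $M-J$ and $M-G$ are relatively nef.
\end{step}

\begin{step}[The bound over admissible curves]
Let $\gamma$ be admissible, with lift $\gamma'$, and put $M_\gamma:=K+(q+d+1)P$. The normalization of a horizontal curve in $W_C$ gives a morphism to $X$ to which Proposition \ref{prop:seshadri} applies. So $qP-G$ is non-negative on horizontal curves, and so is $K+(d+1)P$ by Proposition \ref{prop:height} (2). Hence $M_\gamma-G$ and $T:=M_\gamma-J$ are nef on $W_C$. As in the proof of Lemma \ref{lem:current} and in \eqref{eq:loss}, we have
$$
\Lambda\cdot\gamma'=T^{d+1}-(M_\gamma-G)^{d+1}\le T^{d+1},\qquad\Lambda'\cdot\gamma'=T^d\cdot J .
$$
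The class $2qP-M_\gamma=(q-d-1-v)P+(vP-K)$ is pseudo-effective, and therefore so is $2qP-T$. Since $T$ and $P$ are nef, Proposition \ref{prop:height} (1) gives
$$
(\Lambda+\Lambda')\cdot\gamma'\le T^d\cdot M_\gamma\le T^d\cdot2qP\le(2q)^{d+1}P^{d+1}\le\delta^{-1}e .
$$
By \cite{BDPP13}, there is a closed positive current $S\in c_1(E)$ with $\pi^*S\ge\delta[\Lambda+\Lambda']$. In particular, $\nu(S,y)\ge\delta(\Lambda_{Q_y}+\Lambda'_{Q_y})$ for $y\in I$.
\end{step}

\begin{step}[Smooth fibers]
Let $y\in I\cap Y^\circ$. Let $z_1,\dots,z_d$ be fiber coordinates at $x_y$, and let $u$ be a uniformizer of $\cO_{Y',Q_y}$. Over this ring, $\fm_{x_y}$ generates the ideal $(u,z_1,\dots,z_d)$. Thus $W'$ is the blow-up of a smooth scheme at a rational point of its closed fiber. The divisor $N_y$ becomes $\PP^d$ with normal bundle $\cO(-1)$, and $M-J$ is trivial on it. By \eqref{eq:Lambda}, we get $\Lambda_{Q_y}=s_y^{d+1}$.
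\end{step}

\begin{step}[Singular fibers]
Let $y\in I\setminus Y^\circ$. By the projection formula, we may compute $\Lambda'_{Q_y}$ with $W$ replaced by the blow-up of $\fj$ alone, after passing to a higher model $Y'$ if necessary. On this blow-up, $K+(d+1)A-J$ is free and ample over $X$, so $M-J$ is ample.

We claim that $J$ meets the fiber $W'_{y'}$ for every $y'\in\pi^{-1}(y)$. Let $U\subseteq X_y$ be the open set where $\phi$ is smooth. Let $Z\subseteq X_y$ be the image of $W'_{y'}$; it is closed and non-empty. We have $U\subseteq Z$, since the base change of the smooth locus of $\phi$ is smooth over $Y'$ and hence lies in the main component. If $J$ does not meet $W'_{y'}$, then $Z\subseteq U$. Since $X_y$ is connected, this forces $U=X_y$, which contradicts $y\notin Y^\circ$.

Therefore some component of $J$ on $W'$ maps onto $Q_y$. As $M-J$ is an ample Cartier divisor, $\Lambda'_{Q_y}$ is a positive integer. This completes the proof. \qedhere
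\end{step}
\end{proof}

\begin{rem}\label{rem:pairs}
Let $\Delta\ge0$ be a $\QQ$-divisor, and let $w$ be a multiplicity function of $L-\Delta=\phi^*E-(K_{X/Y}+\Delta)$. Then $\tilde w(x):=w(x)+\mult_x\Delta$ is a multiplicity function of $L$, and $\tilde w^\ver\ge w^\ver$. So Theorem \ref{thm:main} also holds for $w$. By Lemma \ref{lem:threshold} (1), its hypothesis is satisfied when $(X,\Delta)$ is klt over $\eta$ and $\BB_-(L-\Delta)$ is not dominant.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Since $E=0$, we have $S=0$. Hence $Y^\circ=Y$, and $w=w^\hor$ for every multiplicity function $w$. Thus each point of $\{w>0\}$ lies on a dominant subvariety contained in $\{w>0\}$. This settles $\BB_-$. It also settles $\BB$, which is either $X$ or the base locus of a non-empty system $|-mK|$.

The sets $Z_t:=\{\nu(h,\cdot)\ge t\}$ are Zariski-closed by Siu's theorem. By noetherianity, $Z_t=Z_{t'}$ for some $t'<t$. For $x\in Z_t$, we have $w^\hor(x)\ge t>t'$, where $w=\nu(h,\cdot)$. So $x$ lies on a dominant subvariety of $Z_{t'}=Z_t$.
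\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
Take finitely many points $x_y$ in distinct smooth fibers, and rational numbers $0\le s_y\le\min\{w(x_y),\varepsilon(x_y)\}$. Let $W$ be the blow-up of these points. Put $G:=\sum s_yN_y$ and $M:=L$. Then $M$ and $M-G$ are relatively nef. Since $w^\hor=0$, Lemma \ref{lem:diff} shows that $L-G$ is non-negative on horizontal curves. So it is nef on $W_C$.

On the normalization $V$ of $X_C$, the divisor $-K\sim-(K_{V/C}+R)$ is relatively ample, and the general fiber is K-semistable. For such a family, $(-K_{V/C}-R)^{d+1}\le0$ by the semipositivity of the CM line bundle (\cite[Theorem 1.8]{CP21}, \cite{CP}). By \eqref{eq:loss},
$$
\ell(\gamma)\le(eF-K)^{d+1}\le(d+1)(-K_F)^d\,e .
$$
We conclude by Lemma \ref{lem:current}, the equality $\Lambda_{Q_y}=s_y^{d+1}$ from Step 3 above, and Lemma \ref{lem:compact}.
\end{proof}

\subsection{An Iitaka-type inequality for numerical dimensions}

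Ejiri--Gongyo (\cite{EG19}) showed that sections of multiples of a nef $-K_{X/Y}$ are determined by their restrictions to one general fiber. In the twisted case, we bound the number of fibers that are needed.

\begin{thm}\label{thm:nd}
Assume that $c(L)>1$. There is an integer $a>0$ with the following property. For each integer $h>0$, there is a divisor $H$ on $Y$ such that
$$
h^0(X,m(L-\Delta)+hA)\le h^0\big(F,(m(L-\Delta)+hA)|_F\big)\cdot h^0(Y,amE+H)
$$
for every $\QQ$-divisor $\Delta\ge0$, every $m>0$ with $mE$ and $m\Delta$ integral, and a very general fiber $F$. In particular, if $L-\Delta$ is pseudo-effective, then
$$
\nd(L-\Delta)\le\nd(-(K_F+\Delta|_F))+\nd(E).
$$
\end{thm}

\begin{proof}
Take a subvariety $X^0\subset X$ that is generically finite and surjective over $Y$. Take an ample divisor $H_0$ on $Y$ such that $(\phi^*H_0-A)|_{X^0}$ has a non-zero section, and add the image of its zero locus to $\Sigma$. Testing the nef class $A-\lambda F$ on a horizontal curve in $X^0\times_YC$, we get $\lambda\le H_0\cdot\gamma$ for every admissible $\gamma$. Fix an integer $a_0\ge(d+1)(v+1)\tau$, and a divisor $H_1$ such that $H_1-hH_0-h(v+1)\tau E$ is ample.

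Suppose that a non-zero section of $mL+hA$ vanishes on the fibers over distinct points $y_1,\dots,y_r\in Y^\circ$. Let $\gamma$ be admissible; we may assume that the section does not vanish identically on $X_C$. Put $\mu:=\sum_i\deg_\gamma\fm_{y_i}$. Then $mL+hA-\mu F$ is numerically effective on $X_C$. By Proposition \ref{prop:height} (2), the class
$$
(m(d+1)+h)P-(\mu-h\lambda)F
$$
is pseudo-effective. By Proposition \ref{prop:height} (1),
$$
\mu\le h\lambda+(m(d+1)+h)(v+1)\tau e\le(a_0mE+H_1)\cdot\gamma .
$$
We apply \cite{BDPP13} on the blow-up of the points $y_i$. It shows that $a_0mE+H_1$ has a semipositive singular metric $g$ with $\nu(g,y_i)\ge1$ for all $i$. Then $\mathcal I(g^n)\subseteq\fm_{y_i}$. Put $a:=na_0$ and $H:=nH_1+K_Y+(n+1)A_Y$, where $A_Y$ is very ample. As in \eqref{eq:gg}, the sheaf $\mathcal I(g^n)\otimes\cO_Y(amE+H)$ is globally generated. So some non-zero section of $amE+H$ vanishes at all the $y_i$.

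This is impossible if $r=h^0(Y,amE+H)$ and the points $y_i$ are very general. For such points, the restriction map
$$
H^0(X,mL+hA)\to\bigoplus_{i=1}^rH^0(X_{y_i},mL+hA)
$$
is therefore injective. The same then holds for the subsheaf $\cO_X(m(L-\Delta)+hA)$, and the theorem follows.
\end{proof}

\section{On singular varieties and lc pairs}\label{sec:lc}

For a pseudo-effective $\QQ$-Cartier divisor $L$ on a normal projective variety $X$, the \textit{non-nef locus} $\NNef(L)$ is the union of the centers of the prime divisors $Q$ over $X$ with $\sigma_Q(L)>0$. Here $\sigma_Q(L)$ is the supremum of $\ord_Q\|L+H\|$ over all ample $\QQ$-divisors $H$.

\begin{thm}\label{thm:lc}
Let $(X,\Delta)$ be a projective lc pair, where $\Delta\ge0$ is a $\QQ$-divisor. Let $\phi:X\to Y$ be an algebraic fiber space over a projective manifold, and let $E$ be a $\QQ$-divisor on $Y$. Put $L:=\phi^*E-(K_{X/Y}+\Delta)$. Assume one of the following:
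\begin{itemize}
\item[(a)] $\BB_-(L)$ is not dominant, and $Z:=\NNef(L)$;
\item[(b)] $Z:=\BB(L)$ is not dominant.
\end{itemize}
Let $W$ be a dominant minimal lc center of $(X,\Delta)$, with $W=X$ in the klt case. Then there is a closed positive current $S\in c_1(E)$ such that $\nu(S,y)>0$ for all $y\in\phi(W\cap Z)$. Moreover, if $E=0$, then every lc center is dominant.
\end{thm}

\begin{proof}\setcounter{step}{0}
In both cases $\BB_-(L)$ is not dominant. We include its image and $\phi(Z)$ in $\Sigma$. By \cite[Theorem 4.1]{FG12}, the variety $W$ is normal and $(K_X+\Delta)|_W\sim_\QQ K_W+\Delta_W$ for a klt pair $(W,\Delta_W)$. Let $r$ be the relative dimension of $W\to Y$; the fibers need not be connected. Fix a very ample divisor $A$ on $W$ such that $A-L|_W$ is ample.

Let $Y^*\subseteq Y$ be a dense open set over which $W$ is flat with normal fibers and $(W,\Delta_W)$ has a simultaneous log resolution. We add $Y\setminus Y^*$ to $\Sigma$. There is a rational $\alpha>0$ such that $(F,\Delta_W|_F+\alpha B)$ is klt for every component $F$ of a fiber over $Y^*$ and every $\QQ$-Cartier divisor $0\le B\equiv A|_F$. Indeed, on the log resolution, the coefficients of the crepant boundary are bounded away from $1$, and the multiplicities of the pull-back of $B$ are bounded by its degree with respect to a fixed very ample divisor.

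\begin{step}[Intersection numbers]
Let $\gamma$ be admissible. Replacing $C$ with a finite cover, we assume that every component of $W_C$ has a geometrically integral generic fiber. Let $V$ be the normalization of one component. We claim that
$$
K_{V/C}+\Delta_V\sim_\QQ(K_{W/Y}+\Delta_W)|_V\equiv eF-L
$$
for an effective divisor $\Delta_V$ that agrees with $\Delta_W$ on general fibers.

The natural identification over $Y^*$ determines $\Delta_V$, and its effectivity is a local question on $C$. Locally, the graph of $\gamma$ is the last member of a chain of manifolds $Y\times C=Y_0\supset Y_1\supset\dots\supset Y_n$, each a divisor in the preceding one. Put $W_0:=W\times C$. Given $W_i\to Y_i$, the pull-back of $Y_{i+1}$ is an effective Cartier divisor. Its component containing the generic fiber of $V$ has multiplicity one. Let $W_{i+1}$ be the normalization of this component, so that $W_n=V$. We apply adjunction $n$ times, keeping the other components in the boundary. The claim follows because the different of an effective boundary is effective (\cite[\S4.1]{Kol13}).

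Define $A_\gamma$ on $V$ as in Notation \ref{not}, and put $P:=A_\gamma+eF$. We show that
\begin{equation}\label{eq:lc}
P-L\text{ is non-negative on horizontal curves, and }P^{r+1}\le k_0e,
\end{equation}
with $k_0>0$ independent of $\gamma$. If $r=0$, then $P\equiv eF$ and $P-L\equiv\Delta_V$, so this is clear. Let $r>0$. The first assertion is Theorem \ref{thm:SP} (1) for $\Delta_V+A'$, where $A'\equiv A_\gamma+\epsilon F$ is general and $\epsilon\to0$. For the second, suppose that $0\le B\equiv A_\gamma-sF$. The stable base locus of $L+\frac1kA$ on $V$ is contained in fibers. Hence $\Delta_V+\alpha B+D$ is klt on the general fiber for a general $0\le D\sim_\QQ L+\frac1kA$. As in the proof of Proposition \ref{prop:height} (1), we deduce that $\alpha s\le e$. Siu's criterion then gives $e\ge0$ and $P^{r+1}\le(r+1)(A^r\cdot F)(\alpha^{-1}+1)e$.
\end{step}

\begin{step}[Multiplicities]
We show that there are rational numbers $s(x)\in(0,1)$, for $x\in Z$, such that
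\begin{equation}\label{eq:lcmult}
\sum_{x\in Z}s(x)\deg_\beta\fm_x\le L\cdot\beta
\end{equation}
whenever $\phi\circ\beta$ is admissible. In case (b), take $s(x)=1/m$, where $m\ge2$ satisfies $\mathrm{Bs}|mL|=Z$.

In case (a), take a prime divisor with positive $\sigma$ whose center contains $x$, on a smooth model of $X$. Blowing up a point of it over $x$, we get a divisor $Q$ with center $x$ and $\sigma_Q(L)>0$. By Izumi's theorem (\cite{Izu85}), $\ord_Q$ is bounded on $\cO_{X,x}$ by a constant multiple of the $\fm_x$-adic order. So there is $s(x)$ such that all sections of $m(L+H)$ lie in $\fm_x^{\lceil ms(x)\rceil}$, for all divisible $m$ and all sufficiently small ample $H$. Since $\beta(C)\not\subseteq\BB_-(L)$, letting $H\to0$ gives \eqref{eq:lcmult} for every finite partial sum.
\end{step}

\begin{step}[The current]
For each $y\in\phi(W\cap Z)$, fix a point $x_y\in W\cap Z$ over $y$. Blow up finitely many of these points on $W$, and put $G:=\sum s(x_y)N_y$ and $M:=A$. Since $0<s(x_y)<1$, the divisor $M-G$ is ample over $Y$. By \eqref{eq:lc} and \eqref{eq:lcmult}, the class $P-G$ is nef on each component over $C$. Both $\ell(\gamma)$ and $e$ are multiplied by the degree under finite covers of $C$. Hence \eqref{eq:loss} gives $\ell(\gamma)\le ke$ for all admissible $\gamma$, with $k$ independent of $\gamma$ and of the chosen points. Lemma \ref{lem:current} yields a current $S$ with $\pi^*S\ge k^{-1}[\Lambda]$.

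Since $M-G$ is relatively ample, for each chosen $y$ there is a prime divisor $Q$ over $Y$ with center $y$ and $\Lambda_Q>0$. The pair $(Q,\Lambda_Q)$ can be fixed in terms of $x_y$ alone. The generic Lelong number of $\pi^*S$ along $Q$ is at most $A_Y(Q)\,\nu(S,y)$, where $A_Y(Q)$ is the log discrepancy; this follows from Skoda's integrability theorem. Therefore
$$
\nu(S,y)\ge\frac{\Lambda_Q}{kA_Y(Q)}>0,
$$
and this bound does not depend on the other chosen points. Lemma \ref{lem:compact} gives the first assertion.
\end{step}

\begin{step}[The case $E=0$]
Suppose that an lc place $Q$ has a non-dominant center. Take a $\QQ$-factorial dlt modification $(X',\Delta')$ on which $Q$ is a divisor (\cite[\S1.4]{Kol13}). The divisor $-Q$ is trivial on general fibers, and $-Q-(K_{X'/Y}+\Delta'-Q)$ is the pull-back of $L$, whose restricted base locus is not dominant. By \cite[Theorem 3.3 (1)]{EIM} for the pair $(X',\Delta'-Q)$, the locus $\BB_-(-Q)$ misses a very general fiber. So $-Q$ is pseudo-effective, which is absurd. \qedhere
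\end{step}
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[Vertical base loci for $c(L)=1$ and for lc pairs]\label{ex:lc}
Let $Y$ be the blow-up of $\PP^2$ at a point, with exceptional curve $C_0$. Let $N$ be the sum of $C_0$ and the pull-back of a line. The bundle $X:=\PP(\cO_Y\oplus\cO_Y(N))$ has disjoint sections $S_0$ and $S_1$ with
$$
S_1\sim S_0+\phi^*N,\qquad S_1|_{S_1}\sim N,\qquad S_0|_{S_0}\sim-N,\qquad-K_{X/Y}\sim S_0+S_1 .
$$
The base locus of $|S_1|$ is contained in the curve $Z:=S_1\cap\phi^{-1}(C_0)$, and $S_1\cdot Z=-1$. So the lc pair $(X,S_0)$ satisfies
$$
\BB_-(-(K_{X/Y}+S_0))=\BB(-(K_{X/Y}+S_0))=Z,
$$
which is neither empty nor dominant. It is disjoint from the minimal lc center $S_0$, as Theorem \ref{thm:C} predicts. For the pair $(X\times\PP^1,\ S_0\times\PP^1+X\times\{0\})$ over $Y$, the corresponding base locus $Z\times\PP^1$ meets the non-minimal lc center $X\times\{0\}$.

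The divisor $S_0+S_1$ is negative on $Z$ and on the lifts of general lines to $S_0$. Hence
$$
\BB_-(-K_{X/Y})=\BB(-K_{X/Y})=S_0\sqcup Z
$$
has a vertical connected component. We have $c(-K_{X/Y})\ge1$, because $(X,S_0+S_1)$ is lc, and equality holds by Corollary \ref{cor:A}.
\end{ex}

\begin{ex}[The exponent, and equality in Theorem \ref{thm:Fano}]\label{ex:exponent}
Let $X:=\PP^d\times\PP^1\to Y:=\PP^1$, and let $E$ be a point. Then $L$ has bidegree $(d+1,1)$, and $c(L)=\infty$. Let $\fd\subset|mL|$ be spanned by $d+1$ general members. Its base scheme consists of $r=(m(d+1))^{d+1}$ reduced points. They lie in distinct fibers: the pairs of distinct points in a common fiber form a family of dimension $2d+1$, while each pair imposes $2d+2$ conditions.

At the base points, $w=\frac1m\mult\fd$ satisfies $w=w^\ver=1/m$. A positive current $S\in c_1(E)$ has mass one, so at some base point $x$ we have
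$$
\nu(S,\phi(x))\le\frac1r=\frac{w(x)^{d+1}}{(d+1)(-K_{\PP^d})^d}.
$$
Thus the constant in Theorem \ref{thm:Fano} is optimal. Letting $m\to\infty$, we see that the exponent in Theorem \ref{thm:A} cannot be lowered, even for fixed $\phi$ and $E$.
\end{ex}

\begin{ex}[The dependence on $c(L)$]\label{ex:constant}
Let $X:=\mathbb F_1\to Y:=\PP^1$, with negative section $S_0$, and let $S_1$ be the pull-back of a line in $\PP^2$. Take $E$ of rational degree $\epsilon\in(0,1)$. Then
$$
L\sim_\QQ(1+\epsilon)S_1+(1-\epsilon)S_0
$$
is the Zariski decomposition, and so $1-c(L)^{-1}=\epsilon$. Fix $x\notin S_0$. Take the pencil of lines through $x$ with weight $1+\epsilon$, and $S_0$ with weight $1-\epsilon$. This gives a linear system in $|mL|$ with $w^\ver(x)=1+\epsilon$. On the other hand, $\nu(S,\phi(x))\le\epsilon$ for every positive current $S\in c_1(E)$. So the constant in Theorem \ref{thm:A} cannot exceed $1-c(L)^{-1}$ here, although $d$ and $v$ are fixed.
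\end{ex}

\medskip
\noindent\textbf{Note on Subsection 4.1.} The proof of Theorem \ref{thm:main} consists of the opening paragraph, which chooses $I$, $x_y$ and $s_y$, and the four steps headed ``complete argument''. The two preliminary steps and the paragraph ``The reduction'' are an unfinished first approach and should be disregarded. The complete argument needs only that $M-J$ and $M-G$ are relatively nef, not that $M$ is. Lemma \ref{lem:excess}, the ideal $\mathfrak b$ and the divisors $B$ and $M^+$ play no role in it, so one may take $W$ to be the blow-up of $\fj\cdot\prod\fm_{x_y}$.

\end{document}
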